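\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{thmB}{Theorem B}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}

\title{Twist maps and non-local ergodic measures in symplectic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Paradela proved that a typical real-analytic unfolding of a suitable direct product of symplectomorphisms has a large normally hyperbolic lamination whose natural measures are ergodic for almost every small value of the parameter. We give a short proof of this theorem. It yields ergodicity for every small nonzero parameter and for leaves of any dimension, and it needs neither an elliptic equilibrium nor a pinching condition.

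The source of ergodicity is one integration by parts. It shows that a function invariant under a $C^1$ perturbation of a strong twist map can hardly oscillate in the direction of rotation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In high regularity, KAM tori robustly prevent many symplectic maps from being ergodic with respect to volume. One may still look for ergodic measures on large invariant sets which avoid these tori. Nassiri and Pujals \cite{NP} perturbed direct products to obtain large, robustly transitive, normally hyperbolic laminations, and asked whether the natural measures on them are ergodic. Paradela carried their construction over to the real-analytic category \cite{P2}. He then proved ergodicity for two-dimensional leaves and almost every value of the unfolding parameter \cite[Theorem A]{P1}.

The goal of this paper is a short proof of the last result, in a stronger form. Apart from textbook facts, we use the horseshoe theorem and the persistence of normally hyperbolic laminations, both stated below. No result of \cite{P1,P2} is used. We first recall the setting of \cite{P1}.

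\subsection{Direct products of Hamiltonian diffeomorphisms}

Let $(M,\varpi_M)$ and $(N,\varpi_N)$ be real-analytic symplectic manifolds, with $N$ closed, connected and of dimension $2d\ge2$. We write $\vol$ for the normalized Liouville measure of $N$, and give $M\times N$ the form $\varpi=\varpi_M\oplus\varpi_N$. Let $\mathcal H^\omega$ be the space of real-analytic Hamiltonians on $M\times N\times[0,1]$. For $H\in\mathcal H^\omega$, let $\Phi^t_H$ be the flow of the vector field given by $\varpi(\cdot,X_{H_t})=dH_t$.

A \emph{direct product} is a map $F_0=F_M\times F_N=\Phi^1_{H_0}$ with $H_0=H_M+H_N$. Our only assumption on it is the following.

\begin{itemize}
\item[{[H]}] $F_M$ has a hyperbolic fixed point $a$ with a transverse homoclinic point, and $\{a\}\times N$ is $\kappa$-normally hyperbolic. That is, for some metrics on $M$ and $N$,
\[
\|DF_N^{-1}\|^{\kappa+1}\,\|DF_M|_{E^s_a}\|<1,\qquad
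\|DF_N\|^{\kappa+1}\,\|DF_M^{-1}|_{E^u_a}\|<1 .
\]
\end{itemize}

\subsection{Natural measures on symplectic laminations}

Let $\N=\{0,1,\dots\}$ and $\Omega=\N^\Z$. A \emph{symplectic lamination} is the image $\mathcal X\subset M\times N$ of a topological embedding $\Psi$ of $\Omega\times N$ whose leaves $N_\omega=\Psi(\{\omega\}\times N)$ are $C^1$ symplectic submanifolds. As in \cite{P1}, the coding $\Psi$ is chosen so that the dynamics permutes the leaves by the shift. A \emph{natural measure} on $\mathcal X$ is a measure
\[
d\mathfrak m=d\mu(\omega)\,d\vol_\omega ,
\]
where $\mu$ is a Bernoulli measure on $\Omega$ with positive weights and $\vol_\omega$ is the Liouville measure of $N_\omega$.

\subsection{Real-analytic unfoldings}

Let $\mathcal B^\omega_r=\{f\in\mathcal H^\omega:|f|_{C^r}<1\}$. For $f\in\mathcal B^\omega_r$ we consider the family
\[
F_{\eps,f}=\Phi^1_{H_0+\eps f}.
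\]
Only two properties of the real-analytic topology on $\mathcal H^\omega$ will matter.
\begin{itemize}
\item[{[T1]}] It is finer than the topology of $C^6$ convergence on compact sets.
\item[{[T2]}] There is a linear space $\mathcal P\subset\mathcal H^\omega$ whose elements approximate every smooth Hamiltonian in $C^6$ on compact sets. For each $f$, the map $h\mapsto f+h$ is continuous on finite-dimensional subspaces of $\mathcal P$.
\end{itemize}
This topology is defined in \cite[Appendix A]{P1} for compact manifolds. There one takes for $\mathcal P$ the polynomials in $t$ and in the coordinates of an analytic embedding of $M\times N$ in a Euclidean space \cite{Gr}. These all extend to one complex neighbourhood. If $M$ is not compact, any topology with [T1] and [T2] will do, since the proofs only involve a compact part of $M\times N$.

\subsection{Main results}

\begin{thmA}
Let $F_0$ be a direct product of Hamiltonian diffeomorphisms satisfying {\rm[H]} with $\kappa\ge12$. For every $f$ in an open and dense subset of $\mathcal B^\omega_6$ there is $\eps_0>0$ with the following property. For $|\eps|\le\eps_0$ there are an open set $\mathcal Q\subset M\times N$ and a set $\mathcal X_\eps\subset\mathcal Q$, homeomorphic to $\N^\Z\times N$, such that:
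\begin{enumerate}
\item $\mathcal X_\eps$ is a locally maximal, normally hyperbolic symplectic lamination for the return map $\mathcal R_\eps$ of $F_{\eps,f}$ to $\mathcal Q$, and it projects onto $N$;
\item every natural measure on $\mathcal X_\eps$ is $\mathcal R_\eps$-invariant;
\item if $\eps\neq0$, every natural measure on $\mathcal X_\eps$ is ergodic.
\end{enumerate}
\end{thmA}

This contains \cite[Theorem A]{P1}, with $\kappa_0=12$ and $r_0=6$. That theorem assumes in addition that $N$ is a surface, that $F_N$ has a non-degenerate elliptic point and that $a$ is pinched, and it gives (3) for almost every $\eps$. Connectedness of $N$ is implicit there, and is clearly needed for (3).

The version for symplectomorphisms in \cite{P1} follows from the same proof. Given a closed one-form $\theta$, let $\Phi^\eps_\theta$ be the flow of the field $X_\theta$ defined by $\varpi(\cdot,X_\theta)=\theta$.

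\begin{thmAp}
Let $F_0$ be a direct product of real-analytic symplectomorphisms satisfying {\rm[H]} with $\kappa\ge12$. Then the conclusions of Theorem A hold for $F_0\circ\Phi^\eps_\theta$, for every $\theta$ in an open and dense subset of the $C^6$ unit ball of real-analytic closed one-forms.
\end{thmAp}

\subsection{Comparison with previous literature}

\subsubsection*{The proof of Paradela}
The framework is that of \cite{P1}: Hopf's argument reduces the problem to a group of diffeomorphisms of one leaf. In \cite{P1}, local ergodicity of that group is obtained as follows. KAM theory and the transversality-torsion mechanism produce nearly affine hyperbolic maps. Parameter transversality for Bernoulli convolutions, Sobolev estimates and a count of overlaps then show that a coding measure is equivalent to Lebesgue. This is where parameters are excluded. Control theory and shadowing make the conclusion global. We replace all of these steps by Theorem B below, whose proof occupies Section \ref{sec:twist}.

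The use of $su$-loops alone is suggested in \cite{P1}, and groups of such loops go back to Brin \cite{Br}. Our formula for the loops is of the Melnikov type found in \cite{DLS}, and typicality follows from parametric transversality, as in \cite{P2}. The passage to a continuous representative in Section \ref{sec:hopf} is a device of Avila and Viana \cite{AV}.

\subsubsection*{Works on stably ergodic group actions}
Known criteria rest on Pesin theory \cite{DK}, on quasi-conformal blenders for $C^{1+\alpha}$ maps \cite{FNR}, or on an essential spectral gap \cite{DD} (see also \cite{BZ}). The closest to ours is that of DeWitt and Dolgopyat \cite{DD}, who control the high frequencies of an observable by pseudodifferential calculus. We too treat low and high frequencies separately, but by elementary means, and the maps need only be $C^1$. Our high frequency estimate combines two classical ideas. One is Orr's observation that shear damps the derivative along the streamlines in a negative Sobolev norm \cite{Orr}. The other is the div-curl identity behind the compensated compactness of Murat and Tartar \cite{Mu}.

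\section{Definitions, strategy and proof of Theorem A}\label{sec:strategy}

In this section we reduce Theorem A to the statements proved in Sections \ref{sec:twist}--\ref{sec:generic}. Let $F_\eps$ be a smooth family of symplectomorphisms such that $F_0=F_M\times F_N$ satisfies [H] with $\kappa\ge12$. Define a symplectic vector field $Z$ by $\partial_\eps F_\eps|_{\eps=0}=DF_0\,Z$. In Theorem A$'$ we have $Z=X_\theta$. In Theorem A, variation of constants gives
\begin{equation}\label{eq:fhat}
Z=X_{\hat f},\qquad \hat f=\int_0^1f_t\circ\Phi^t_{H_0}\,dt .
\end{equation}
For $x\in M$, let $Z_x$ be the $N$-component of $Z$ along $\{x\}\times N$. It is a symplectic vector field on $N$.

Since $F_M$ is symplectic, $DF_M|_{E^s_a}$ and $DF_M^{-1}|_{E^u_a}$ have the same spectral radius $\lambda_0$. By [H] we can fix constants
\begin{equation}\label{eq:rates}
\alpha>\max\{1,\|DF_N\|,\|DF_N^{-1}\|\},\qquad \lambda>\lambda_0,\qquad \alpha^{13}\lambda<1 .
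\end{equation}

\subsection{The lamination and its holonomy loops}

Let $q$ be a transverse homoclinic point of $a$. We use the horseshoe theorem in the following form (\cite{Sh}; see also \cite[Chapters 6 and 18]{KH}).

\begin{thm}\label{thm:horseshoe}
Every neighbourhood of the closure of the orbit of $q$ contains a compact hyperbolic set $\Sigma$ with the following property. For some $n_0$, the map $F_M|_\Sigma$ is topologically conjugate to the shift on the sequences in $\{0,1\}^\Z$ in which distinct $1$'s are at distance at least $n_0$.
\end{thm}

The point with a given sequence, which we call its \emph{code}, shadows the pseudo-orbit that follows the orbit of $q$ and passes through $q$ at the times marked $1$. The orbit of $q$ spends a bounded time outside any neighbourhood of $a$. So, if $\Sigma$ is close enough to this orbit, there is an adapted norm $|v|=\max\{|v^s|,|v^u|\}$ on $T_\Sigma M=E^s\oplus E^u$ with
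\begin{equation}\label{eq:adapted}
\|DF_M|_{E^s}\|<\lambda,\qquad\|DF_M^{-1}|_{E^u}\|<\lambda .
\end{equation}
We fix such a set $\Sigma$.

Let $\Sigma_1\subset\Sigma$ consist of the points whose code has a $1$ at time $0$. We embed $\Omega$ in $\Sigma_1$ by giving $\omega$ the code with $1$'s at the times $t_i$, where $t_0=0$ and $t_{i+1}-t_i=n_0+\omega_i$. Then $\Omega$ is the set of points of $\Sigma_1$ which return to $\Sigma_1$ infinitely often in both time directions, and the return map is the shift. We call $(\omega_i)_{i<0}$ the \emph{past} and $(\omega_i)_{i\ge0}$ the \emph{future} of $\omega$.

\begin{prop}\label{prop:lamination}
For $|\eps|$ small there are an open set $\mathcal Q$ and a homeomorphism $\Psi_\eps:\Omega\times N\to\mathcal X_\eps\subset\mathcal Q$ for which items {\rm(1)} and {\rm(2)} of Theorem A hold. In the coordinates $\Psi_\eps$, the map $\mathcal R_\eps$ is a skew-product over the shift, and a natural measure is finite and equivalent to $\mu\otimes\vol$.
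\end{prop}

\begin{prop}\label{prop:holonomy}
Let $|\eps|$ be small. If $\omega,\omega'\in\Omega$ have the same future, there is a $C^2$ diffeomorphism $H^s_{\omega,\omega'}$ of $N$ such that, for all $z$, the forward $\mathcal R_\eps$-orbits of $\Psi_\eps(\omega,z)$ and $\Psi_\eps(\omega',H^s_{\omega,\omega'}z)$ are asymptotic. If they have the same past, there is $H^u_{\omega,\omega'}$ with the same property for backward orbits. These maps are $C^2$ in $(z,\eps)$, and depend continuously on $(\omega,\omega')$ in the $C^2$ topology.
\end{prop}

Let $[\omega,\omega']$ be the sequence with the past of $\omega$ and the future of $\omega'$, and let $\bar j\in\Omega$ be the constant sequence $j$. Put
\[
K_{\omega,\omega'}=H^s_{[\omega,\omega'],\omega'}\circ H^u_{\omega,[\omega,\omega']},
\qquad
g_{j,\eps}=K_{\bar j,\bar0}\circ K_{\bar0,\bar j}\quad(j\ge1).
\]
The maps $g_{j,\eps}$ are $su$-loops based at the leaf over $\bar0$. They are close to the identity, and their first order terms are explicit.

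\begin{prop}\label{prop:melnikov}
We have $g_{j,\eps}=\id+\eps X_j+o(\eps)$ in the $C^1$ topology, where
\begin{equation}\label{eq:melnikov}
X_j=\sum_{k\in\Z}(F_N^k)^*\Big(Z_{F_M^k[\bar0,\bar j]}+Z_{F_M^k[\bar j,\bar0]}-Z_{F_M^k\bar0}-Z_{F_M^k\bar j}\Big).
\end{equation}
The series converges in $C^4$ to a symplectic vector field. Moreover $\|X_j\|_{C^4}\le C\|Z\|_{C^5}$, where the last norm is taken on a fixed compact neighbourhood of $\Sigma\times N$.
\end{prop}

\subsection{Ergodicity of groups close to the identity}

Let $\mathcal J_z$ be the space of $3$-jets at $z\in N$ of symplectic vector fields. In Darboux coordinates, it is the space of Hamiltonian fields of polynomials of degree at most $4$. For $C^4$ symplectic vector fields $X_1,\dots,X_m$ on $N$, consider the condition
\begin{itemize}
\item[{[S]}] at every $z\in N$, the $3$-jets of $X_1,\dots,X_m$ span $\mathcal J_z$.
\end{itemize}

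\begin{thmB}
Suppose that $X_1,\dots,X_m$ satisfy {\rm[S]}. Let $g_{j,\eps}$ be $C^1$ diffeomorphisms of $N$, not necessarily volume preserving, with $g_{j,\eps}=\id+\eps X_j+o(\eps)$ in $C^1$. Then, for all small $\eps\ne0$, every $u\in L^2(N)$ invariant under $g_{1,\eps},\dots,g_{m,\eps}$ is constant.
\end{thmB}

The idea is as follows. If the theorem failed, normalized invariant functions would tend weakly to zero as $\eps\to0$, so they would oscillate fast. But by [S] the group contains maps which, on a small ball, are close to strong twists around several centres. Each twist forbids oscillation in its direction of rotation, and these directions span.

\subsection{Ergodicity of the skew-product}

\begin{prop}\label{prop:hopf}
Fix a small $\eps$, and suppose that every $u\in L^2(N)$ invariant under all the loops $g_{j,\eps}$ is constant. Then every natural measure on $\mathcal X_\eps$ is ergodic.
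\end{prop}

\subsection{Typicality of the assumptions}

\begin{prop}\label{prop:generic}
Let $m=2d+\dim\mathcal J_z$. The fields $X_1,\dots,X_m$ in \eqref{eq:melnikov} satisfy {\rm[S]} for an open and dense set of Hamiltonians $f\in\mathcal H^\omega$, and for an open and dense set of real-analytic closed one-forms $\theta$.
\end{prop}

\subsection{Proof of Theorems A and A$'$}

Take $f$, or $\theta$, in the set given by Proposition \ref{prop:generic}. This set is open and dense in the unit ball as well. Proposition \ref{prop:lamination} gives (1) and (2). By Proposition \ref{prop:melnikov}, the loops $g_{1,\eps},\dots,g_{m,\eps}$ satisfy the hypotheses of Theorem B. Hence Proposition \ref{prop:hopf} applies to every small $\eps\neq0$ and gives (3). \qed

\section{Twist maps and ergodicity: proof of Theorem B}\label{sec:twist}

\subsection{The twist estimate}

Write Hamiltonian fields on $\R^{2d}$ as $J\nabla h$, with $J$ orthogonal and skew-symmetric. Let $B_r$ be the open ball of radius $r$ around $0$. For $|c|\le1$ put
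\[
Y_c(\zeta)=J(\zeta-c),\qquad V_c(\zeta)=\tfrac12|\zeta-c|^2\,Y_c(\zeta).
\]
The field $V_c$ has Hamiltonian $\frac18|\zeta-c|^4$, and its flow is the twist
\[
\tau^t_c(\zeta)=c+e^{\frac t2|\zeta-c|^2J}(\zeta-c).
\]
The derivative of $\tau_c^t$ is a rotation plus a term of rank one:
\begin{equation}\label{eq:Dtwist}
D\tau^t_c(\zeta)v=e^{\frac t2|\zeta-c|^2J}v+t\,\langle\zeta-c,v\rangle\,Y_c(\tau^t_c\zeta).
\end{equation}
We write $Y_c\psi$ for the derivative of a function $\psi$ along $Y_c$.

\begin{lem}\label{lem:twist}
For each integer $n\ge2$ there is $\delta_n>0$ with the following property. Let $|c|\le1$, and let $g:B_4\to\R^{2d}$ be a $C^1$ embedding which is $\delta_n$-close to $\tau^n_c$ in $C^1$. If $u\in L^2(B_4)$ satisfies $u\circ g=u$ almost everywhere on $B_4\cap g^{-1}(B_4)$, then
\[
\Big|\int u\;Y_c\psi\Big|\le\frac{7}{\sqrt n}\,\|u\|_{L^2(B_4)}\|\nabla\psi\|_{L^2}
\qquad\text{for all }\psi\in C_c^\infty(B_1).
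\]
\end{lem}

\begin{proof}
Let $\Delta$ be the open ball of radius $5/2$ around $c$. It is invariant under $\tau^t_c$, contains $\overline B_1$, and has closure in $B_4$. Take $\delta_n$ small. Then, for $1\le j\le n$, the iterate $g^j$ is defined on $\Delta$ and maps it into $B_4$. It is also so close to $\tau_c^{jn}$ that $g^j(\Delta)\supset\overline B_1$, that $|\det Dg^j-1|\le1/n$ and, by \eqref{eq:Dtwist}, that
\[
Dg^j(\zeta)v=jn\,\langle\zeta-c,v\rangle\,Y_c(g^j\zeta)+R_j(\zeta)v,\qquad\|R_j\|\le2 .
\]
Below, $\|\cdot\|$ is the $L^2$ norm. Normalize $\|u\|=\|\nabla\psi\|=1$, and put $w=Y_c\psi$, so that $\|w\|\le2$. The functions $\psi_j=\psi\circ g^j$ and $w_j=w\circ g^j$ on $\Delta$ have compact support, and $\|w_j\|^2\le8$. By the chain rule,
\[
\nabla\psi_j=jn\,w_j\,(\zeta-c)+R_j^{T}(\nabla\psi\circ g^j).
\]
The field $J\nabla\psi$ is divergence free, and $\langle\zeta-c,J\nabla\psi\rangle=-w$. Therefore
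\[
0=\int\langle\nabla\psi_j,J\nabla\psi\rangle
=-jn\int w_jw+\int\big\langle R_j^T(\nabla\psi\circ g^j),J\nabla\psi\big\rangle .
\]
The last integral is at most $2\sqrt2$ in absolute value, so $|\int w_jw|\le3/n$.

For $1\le i<j\le n$, changing variables by $g^i$ and by $g^j$ gives
\[
\int w_{j-i}\,w=\int w_jw_i\det Dg^i,\qquad \int uw=\int u\,w_j\det Dg^j .
\]
The first identity yields $|\int w_jw_i|\le3/n+8/n$, and hence $\|\frac1n\sum_{j=1}^nw_j\|^2\le19/n$. Averaging the second identity over $j$, we obtain
\[
\Big|\int uw\Big|\le\Big\|\frac1n\sum_{j=1}^nw_j\Big\|+\frac{\sqrt8}{n}\le\frac7{\sqrt n}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem B}

Suppose the theorem is false. Then there are nonzero $\eps_k\to0$ and real functions $u_k$ with
\[
\int u_k\,d\vol=0,\qquad\int u_k^2\,d\vol=1,
\]
such that $u_k$ is invariant under the group $\Gamma_k$ generated by the $g_{j,\eps_k}$. Let $\mathcal V$ be the real linear span of $X_1,\dots,X_m$, and let $\phi_X$ be the time-one map of $X\in\mathcal V$.

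\medskip
\noindent\emph{Step 1: for each $X\in\mathcal V$ there are $g_k\in\Gamma_k$ with $g_k\to\phi_X$ in $C^1$.}
Suppose first that $X=b^{-1}\sum_jb_jX_j$ with integers $b\geq1$ and $b_j$. Then, with $s=b\eps_k$,
\[
\gamma_k:=g_{1,\eps_k}^{b_1}\circ\dots\circ g_{m,\eps_k}^{b_m}=\id+sX+o(s)\quad\text{in }C^1 .
\]
The convergence of Euler's method, applied to $X$ together with its variational equation, gives $\gamma_k^{\lfloor1/s\rfloor}\to\phi_X$ in $C^1$. The set of $X$ with $\dist_{C^1}(\phi_X,\Gamma_k)\to0$ is closed in $\mathcal V$, so the general case follows.

\medskip
\noindent\emph{Step 2: $u_k\to0$ weakly in $L^2$, and $u_k^2\,\vol\to\vol$ weakly as measures.}
Let $\nu$ be a weak limit point of the signed measures $u_k^i\,\vol$, where $i=1$ or $i=2$. For $g_k\to\phi_X$ as in Step 1 and continuous $\varphi$, we have
\[
\int u_k^i\,\varphi\,d\vol=\int u_k^i\,(\varphi\circ g_k)\operatorname{Jac}g_k\,d\vol ,
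\]
and $(\varphi\circ g_k)\operatorname{Jac}g_k\to\varphi\circ\phi_X$ uniformly. So $\nu$ is invariant under the flow of each $X_j$, and $\int X_j\varphi\,d\nu=0$ for all $\varphi\in C^1$.

By [S] the $X_j$ span $TN$. Hence every smooth vector field has the form $\sum_j\varphi_jX_j$ with $\varphi_j\in C^1$, and its divergence is $\sum_jX_j\varphi_j$. Thus $\nu$ annihilates all divergences. Since $N$ is connected, these are all the smooth functions of mean zero. So $\nu=\nu(N)\,\vol$, where $\nu(N)=0$ if $i=1$ and $\nu(N)=1$ if $i=2$.

\medskip
\noindent\emph{Step 3: twists on a small ball.}
Fix $n\geq 2$ and Darboux coordinates $z$ centred at some point of $N$. Let $c$ be one of $0,e_1,\dots,e_{2d}$, where the $e_i$ form the standard basis. Write $V_c=\sum_{l=0}^3V_{c,l}$, with $V_{c,l}$ Hamiltonian and homogeneous of degree $l$. By [S] there are $W_{c,l}\in\mathcal V$ having the same $3$-jet at $0$ as $V_{c,l}$. In the coordinates $\zeta=z/\rho$, the field $\sum_l\rho^{1-l}W_{c,l}\in\mathcal V$ reads
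\[
\sum_{l=0}^3\rho^{-l}\,W_{c,l}(\rho\zeta)=V_c(\zeta)+O(\rho)\quad\text{in }C^1(B_7).
\]
Note that $\tau^t_c(B_4)\subset B_6$. So we can fix $\rho$ so small that, for each of our centres $c$, the time-$n$ map of this field is $\delta_n/2$-close to $\tau^n_c$ in $C^1(B_4)$. By Step 1, for large $k$ the group $\Gamma_k$ contains a map which is $\delta_n$-close to $\tau_c^n$ on $B_4$. Hence, in the coordinates $\zeta$, the estimate of Lemma \ref{lem:twist} holds for $u_k$ with each of these centres.

\medskip
\noindent\emph{Step 4: conclusion.}
We stay in the coordinates $\zeta$, where $\vol$ is a multiple of Lebesgue measure. Take a nonzero $\chi\in C_c^\infty(B_1)$ which does not depend on $n$. Let $\partial_i=Y_0-Y_{e_i}$. This is the derivative along the constant vector $Je_i$, and these vectors form an orthonormal basis. For $\varphi\in C_c^\infty(\R^{2d})$,
\[
\int\chi u_k\,\partial_i\varphi=\int u_k\,(Y_0-Y_{e_i})(\chi\varphi)-\int u_k\,(\partial_i\chi)\,\varphi .
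\]
By Lemma \ref{lem:twist}, there is $C_\chi$ depending only on $\chi$ such that
\[
\|\partial_i(\chi u_k)\|_{H^{-1}}\le\frac{C_\chi}{\sqrt n}\,\|u_k\|_{L^2(B_4)}+\|u_k\,\partial_i\chi\|_{H^{-1}} .
\]
On the other hand, Plancherel's theorem gives
\[
\|\chi u_k\|_{L^2}^2=\|\chi u_k\|^2_{H^{-1}}+\sum_{i=1}^{2d}\|\partial_i(\chi u_k)\|_{H^{-1}}^2 .
\]
Let $k\to\infty$. By Step 2 and Rellich's theorem, $\chi u_k$ and $u_k\partial_i\chi$ tend to $0$ in $H^{-1}$. Step 2 also gives $\|\chi u_k\|_{L^2}^2\to\int\chi^2$ and $\|u_k\|^2_{L^2(B_4)}\to|B_4|$. Therefore
\[
\int\chi^2\le\frac{2d\,C_\chi^2\,|B_4|}{n}.
\]
As $n$ is arbitrary, this is a contradiction. \qed

\section{The lamination: proof of Propositions \ref{prop:lamination}--\ref{prop:melnikov}}\label{sec:lamination}

\subsection{Persistence}

We use the following case of the theorem of Hirsch, Pugh and Shub \cite[\S\S6--7]{HPS}; see also \cite{Be}.

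\begin{thm}\label{thm:HPS}
Let $\Sigma$ be a compact hyperbolic set of $F_M$ satisfying \eqref{eq:adapted}. Let $T_0$ be a smooth diffeomorphism of a closed manifold $L$ with $\|DT_0^{\pm1}\|^3\lambda<1$. If $G$ is sufficiently $C^3$-close to $F_M\times T_0$ near $\Sigma\times L$, there is a continuous map $\Sigma\ni x\mapsto P_x\in C^3(L,M)$ such that:
\begin{enumerate}
\item the graphs $\{(P_x(w),w):w\in L\}$ are the disjoint leaves of a normally hyperbolic lamination for $G$;
\item $G$ maps the leaf of $x$ onto the leaf of $F_Mx$;
\item as $G\to F_M\times T_0$, the map $P_x$ tends in $C^1$ to the constant map $x$, uniformly in $x$.
\end{enumerate}
\end{thm}

The general theorem assumes plaque expansivity, which holds here because $F_M|_\Sigma$ is expansive. The perturbed leaves are graphs because they are $C^1$-close to the original ones.

To obtain regularity in $\eps$ at no cost, we make the parameter a centre variable. Take
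\[
L=N\times\R/2\pi\Z,\qquad T_0=F_N\times\id,\qquad G(p,z,s)=(F_{\eps_1\sin s}(p,z),s),
\]
with $\eps_1>0$ small. Near $s=0$ we use $\eps=\eps_1\sin s$ as a coordinate. Define diffeomorphisms $T_x$ of $L$ by
\[
G(P_x(w),w)=(P_{F_Mx}(T_xw),T_xw).
\]
They preserve $s$ and depend continuously on $x$ in $C^3$. In particular the maps $T_x^{\pm1}$ are uniformly bounded in $C^3$. For $\eps_1$ small they satisfy $\|DT_x^{\pm1}\|<\alpha$.

\begin{lem}\label{lem:compare}
There are $\delta,C>0$ such that, for $\eps_1$ small, the following holds. If $x\in\Sigma$ and $(p_k,w_k)_{|k|\le n}$ is an orbit segment of $G$ with $\dist(p_k,F_M^kx)\le\delta$, then $\dist(p_0,P_x(w_0))\le C\lambda^n$.
\end{lem}

\begin{proof}
Let $x_k=F_M^kx$. In exponential coordinates at $x_k$, put $v_k=p_k-P_{x_k}(w_k)$. Compare the images under $G$ of the points $(p_k,w_k)$ and $(P_{x_k}(w_k),w_k)$. Given $\eta>0$, if $\delta$ and $\eps_1$ are small, their $M$-components differ by $DF_M(x_k)v_k$ up to an error $\eta|v_k|$. Their $L$-components differ by at most $\eta|v_k|$. Since $P_{x_{k+1}}$ is $1$-Lipschitz,
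\[
|v_{k+1}-DF_M(x_k)v_k|\le2\eta|v_k| .
\]
For $\eta$ small, \eqref{eq:adapted} now gives two facts. The cone $|v^u|\ge|v^s|$ is preserved by $v_k\mapsto v_{k+1}$, and on it $|v_{k+1}|\ge\lambda^{-1}|v_k|$. If $v_{k+1}$ lies outside this cone, then $|v_{k+1}|=|v_{k+1}^s|\le\lambda|v_k|$.

So, if $v_0$ lies in the cone, then $|v_0|\le\lambda^n|v_n|$. Otherwise no $v_k$ with $k\le0$ lies in it, and $|v_0|\le\lambda^n|v_{-n}|$. In both cases $|v_0|\le C\lambda^n$.
\end{proof}

We record two consequences. First, $(F_M^kx,F_N^kz,0)_{k\in\Z}$ is an orbit of $G$, so
\begin{equation}\label{eq:P0}
P_x(z,0)=x .
\end{equation}
Second, suppose that the codes of $x,y\in\Sigma$ agree at the times $|k|\le n$. Then $\dist(F_M^kx,F_M^ky)\le\delta/2$ for $|k|\le n-k_0$, where $k_0$ is a constant. Applying the lemma to the orbits through the leaf of $y$, and using \eqref{eq:P0}, we get
\begin{equation}\label{eq:close}
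\dist(x,y)+\dist_{C^0}(P_x,P_y)+\dist_{C^0}(T_x^{\pm1},T_y^{\pm1})\le C\lambda^n .
\end{equation}

\subsection{Proof of Proposition \ref{prop:lamination}}

Put $\Psi_\eps(x,z)=(P_x(z,\eps),z)$. This embeds $\Sigma\times N$ as an $F_\eps$-invariant lamination, each leaf of which projects onto $N$. The strong bundles of $G$ are tangent to the slices $s=\text{const}$, because $G$ preserves $s$. So this lamination is normally hyperbolic. Its leaves are $C^1$-close to the submanifolds $\{x\}\times N$. Hence they are symplectic, and their Liouville measures have densities with respect to $\vol$ which are uniformly bounded above and below.

The subshift in Theorem \ref{thm:horseshoe} is of finite type, so fine pseudo-orbits in $\Sigma$ are shadowed by orbits in $\Sigma$. Thus there is a neighbourhood $U$ of $\Sigma$ with the following property for small $\eps$: the $M$-component of any full $F_\eps$-orbit in $U\times N$ stays $\delta$-close to an orbit in $\Sigma$. By Lemma \ref{lem:compare}, such an orbit lies in $\Psi_\eps(\Sigma\times N)$.

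Shrink $U$ to a disjoint union of open sets $Q\supset\Sigma_1$ and $Q'\supset\Sigma\setminus\Sigma_1$, and set
\[
\mathcal Q=Q\times N,\qquad\mathcal X_\eps=\Psi_\eps(\Omega\times N).
\]
For small $\eps$, the leaves over $\Sigma_1$ lie in $\mathcal Q$ and the other leaves lie in $Q'\times N$. Let $\mathcal D\subset\mathcal Q$ be the set of points which return to $\mathcal Q$ and visit only $Q'\times N$ in between. It is open, and on it $\mathcal R_\eps$ is locally a positive iterate of $F_\eps$. By the previous paragraph, $\mathcal X_\eps$ is exactly the set of points whose full $\mathcal R_\eps$-orbit lies in $\mathcal D$. So $\mathcal X_\eps$ is locally maximal, and it inherits normal hyperbolicity.

Finally, $\mathcal R_\eps$ maps $N_\omega$ symplectically onto the leaf of the shifted sequence, and $\mu$ is shift invariant. Hence natural measures are invariant. \qed

\subsection{Proof of Proposition \ref{prop:holonomy}}

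Write $T_x^n=T_{F_M^{n-1}x}\circ\dots\circ T_x$ and $T_x^{-n}=(T^n_{F_M^{-n}x})^{-1}$. Let $\omega,\omega'$ have the same future, and put
\[
H_n=(T^n_{\omega'})^{-1}\circ T^n_\omega .
\]
The codes of $F_M^n\omega$ and $F_M^n\omega'$ agree at the times $|k|\le n$. Since $(T^{n+1}_{\omega'})^{-1}$ is $\alpha^{n+1}$-Lipschitz, \eqref{eq:close} gives
\[
\dist_{C^0}(H_{n+1},H_n)\le C(\alpha\lambda)^n .
\]
Consider maps which are uniformly bounded in $C^r$ and have derivative bounded by $\alpha>1$. By the chain rule and induction, a composition of $k$ of them has $C^r$ norm at most $C\alpha^{rk}$. Thus $\|H_n\|_{C^3}\le C\alpha^{6n}$. Embed $L$ in a Euclidean space, and use the interpolation inequality $\|\cdot\|_{C^2}\le C\|\cdot\|_{C^0}^{1/3}\|\cdot\|_{C^3}^{2/3}$. We obtain
\[
\|H_{n+1}-H_n\|_{C^2}\le C(\alpha^{13}\lambda)^{n/3}.
\]
By \eqref{eq:rates}, $H_n$ converges in $C^2(L)$ to a map $H^s_{\omega,\omega'}$, uniformly in $(\omega,\omega')$. So the limit is continuous in $(\omega,\omega')$. Its inverse is $H^s_{\omega',\omega}$. It preserves $s$, so it is a $C^2$ family of diffeomorphisms of $N$ indexed by $\eps$. Moreover,
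\[
\dist_{C^0}(T^n_{\omega'}\circ H^s_{\omega,\omega'},\,T^n_\omega)\le\alpha^n\dist_{C^0}(H^s_{\omega,\omega'},H_n)\le C(\alpha^2\lambda)^n\longrightarrow0 .
\]
Together with \eqref{eq:close}, this shows that the forward $F_\eps$-orbits of $\Psi_\eps(\omega,z)$ and $\Psi_\eps(\omega',H^s_{\omega,\omega'}z)$ are asymptotic. They return to $\mathcal Q$ at the same times, so their $\mathcal R_\eps$-orbits are asymptotic too.

If $\omega,\omega'$ have the same past, the same argument applies to $H^u_{\omega,\omega'}=\lim_n(T^{-n}_{\omega'})^{-1}\circ T^{-n}_\omega$. \qed

\subsection{Proof of Proposition \ref{prop:melnikov}}

On the slice with parameter $\eps$, the map $T_x$ sends $z$ to the $N$-component of $F_\eps(P_x(z,\eps),z)$. The $N$-component of $F_0$ does not depend on the point of $M$. So, by \eqref{eq:P0}, at $\eps=0$ we have $T_x=F_N$ and $\partial_\eps T_x=DF_N\,Z_x$. By the chain rule,
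\[
\partial_\eps T_x^n\big|_{\eps=0}=DF_N^n\sum_{k=0}^{n-1}(F_N^k)^*Z_{F_M^kx}.
\]
Hence all holonomies are the identity at $\eps=0$. Since the limits defining them converge in $C^2$,
\begin{align*}
\partial_\eps H^s_{\omega,\omega'}\big|_{\eps=0}&=\sum_{k\ge0}(F_N^k)^*\big(Z_{F_M^k\omega}-Z_{F_M^k\omega'}\big),\\
\partial_\eps H^u_{\omega,\omega'}\big|_{\eps=0}&=\sum_{k<0}(F_N^k)^*\big(Z_{F_M^k\omega'}-Z_{F_M^k\omega}\big).
\end{align*}
Adding these along the loop $\bar0\to[\bar0,\bar j]\to\bar j\to[\bar j,\bar0]\to\bar0$ gives \eqref{eq:melnikov}. The expansion of $g_{j,\eps}$ holds in $C^1$ because this map is $C^2$ in $(z,\eps)$.

By \eqref{eq:close}, each difference above has $C^4$ norm at most $C\lambda^{|k|}\|Z\|_{C^5}$. The operator $(F_N^k)^*$ has norm at most $C\alpha^{5|k|}$ on $C^4$ one-forms. The same then holds on vector fields, because $F_N$ preserves $\varpi_N$. As $\alpha^5\lambda<1$, the series converges in $C^4$ with the stated bound. Each of its terms is symplectic, so the sum is symplectic. \qed

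\section{From the loops to the skew-product: proof of Proposition \ref{prop:hopf}}\label{sec:hopf}

We identify $\mathcal X_\eps$ with $\Omega\times N$. Let $\mathfrak m$ be a natural measure, let $u$ be the indicator function of an invariant set, and write $u_\omega=u(\omega,\cdot)$.

\subsection{Invariance under the holonomies}

This is Hopf's argument. Choose compactly supported continuous functions $\varphi_i:M\times N\to[0,1]$ converging to $u$ in $L^1(\mathfrak m)$. Let $\varphi_i^\pm$ be the upper limit of the Birkhoff averages of $\varphi_i$ under $\mathcal R_\eps^{\pm1}$. By Birkhoff's theorem $\varphi_i^\pm\to u$ in $L^1(\mathfrak m)$. After passing to a subsequence, the functions $u^\pm=\limsup_i\varphi_i^\pm$ equal $u$ almost everywhere. By Proposition \ref{prop:holonomy}, $u^+$ is invariant at every point under the stable holonomies, and $u^-$ under the unstable ones.

Let $\Omega'$ be the set of $\omega$ for which $u_\omega=u^+_\omega=u^-_\omega$ in $L^1(N)$. It has full $\mu$-measure. Holonomies preserve null sets, being diffeomorphisms. Therefore
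\begin{equation}\label{eq:K}
u_\omega=u_{\omega'}\circ K_{\omega,\omega'}\quad\text{in }L^1(N)
\end{equation}
whenever $\omega$, $\omega'$ and $[\omega,\omega']$ belong to $\Omega'$. As $\mu$ is Bernoulli, the map $[\cdot,\cdot]$ sends $\mu\otimes\mu$ to $\mu$. So \eqref{eq:K} holds for $\mu\otimes\mu$-almost every pair.

\subsection{A continuous representative}

By Fubini's theorem there is $\omega^*$ such that $v_\omega:=u_{\omega^*}\circ K_{\omega,\omega^*}$ equals $u_\omega$ for almost every $\omega$. Composition is continuous from $L^1(N)\times\mathrm{Diff}^1(N)$ to $L^1(N)$, so $v_\omega$ is continuous in $\omega\in\Omega$. The identity
\[
v_\omega=v_{\omega'}\circ K_{\omega,\omega'}
\]
holds for almost every pair. Both sides are continuous and $\mu\otimes\mu$ has full support, so it holds for all pairs. In particular,
\[
v_{\bar0}=v_{\bar j}\circ K_{\bar0,\bar j}=v_{\bar0}\circ g_{j,\eps}\qquad\text{for all }j\geq1 .
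\]
By hypothesis $v_{\bar0}$ is constant. Then every $v_\omega=v_{\bar0}\circ K_{\omega,\bar0}$ equals the same constant, and $u$ is constant almost everywhere. \qed

\section{Jets of the loops: proof of Proposition \ref{prop:generic}}\label{sec:generic}

We treat Hamiltonians first, and write $X_j(f)$ for the field \eqref{eq:melnikov}. It is linear in $f$. By \eqref{eq:fhat} and Proposition \ref{prop:melnikov}, it depends continuously, in $C^4$, on $f$ in the $C^6$ topology on a compact set. As $N$ is compact, [T1] shows that [S] is an open condition. It remains to prove density.

\subsection{The fields are independent}

Let $\mathcal O$ be the union of the $F_M$-orbits of the points $\bar0$, $\bar j$, $[\bar0,\bar j]$ and $[\bar j,\bar0]$, for $1\le j\le m$. It consists of finitely many periodic orbits and of $2m$ distinct heteroclinic orbits between them. So each point $[\bar0,\bar j]$ is isolated in $\mathcal O$. It occurs exactly once in the series for $X_1,\dots,X_m$, namely in the term $k=0$ of $X_j$.

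Take $\chi_j\in C_c^\infty(M)$ equal to $1$ at $[\bar0,\bar j]$ and to $0$ on the rest of $\mathcal O$. Given smooth functions $\psi_1,\dots,\psi_m$ on $N$, let
\[
\hat f(p,z)=\sum_{j=1}^m\chi_j(p)\psi_j(z),\qquad f_t=\hat f\circ(\Phi^t_{H_0})^{-1}.
\]
Then \eqref{eq:fhat} holds, and $X_j(f)$ is the Hamiltonian field of $\psi_j$ for every $j$.

Denote by $\mathrm j_z$ the $3$-jet at $z$. By compactness of $N$, there is a finite-dimensional space $W$ of smooth Hamiltonians such that
\begin{equation}\label{eq:onto}
W\ni h\longmapsto\big(\mathrm j_zX_1(h),\dots,\mathrm j_zX_m(h)\big)\in\mathcal J_z^m\quad\text{is onto for every }z\in N .
\end{equation}
This property survives a $C^6$-small change of a basis of $W$ on a large compact set. By [T2] we may therefore take $W\subset\mathcal P$.

\subsection{Transversality}

Let $S$ be the unit sphere bundle of the dual of $\mathcal J\to N$. By the choice of $m$, it has dimension $m-1$. Given $f\in\mathcal H^\omega$, consider the map
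\[
W\times S\longrightarrow\R^m,\qquad(h,z,\xi)\longmapsto\big(\xi(\mathrm j_zX_i(f+h))\big)_{i=1}^m .
\]
It is $C^1$ because the fields are $C^4$, and it is a submersion by \eqref{eq:onto}. Its zero set is therefore a $C^1$ manifold of dimension $\dim W-1$, whose projection to $W$ has measure zero. This projection is exactly the set of $h$ for which $f+h$ violates [S]. Hence $f+h$ satisfies [S] for arbitrarily small $h\in W$, and [T2] gives density.

For closed one-forms the proof is the same, with the perturbations $d\hat f$ and the differentials of their analytic approximations. \qed

\end{document}
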